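\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\sO}{\mathscr O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{A short proof of the Barth--Lefschetz theorem\\ for a product of two projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subseteq\PP^m\times\PP^n$ ($m\geq n\geq2$) be a $d$-dimensional complex submanifold, let $t$ be the larger of the dimensions of its two projections, and put $k=2d-m-n-t$. B\u adescu and Repetto compared the Picard groups of $X$ and of $\PP^m\times\PP^n$ for $k\geq1$, and also for $k=0$ when the normal bundle decomposes. We give a short proof of their whole theorem. The main step is a calculus computation: on the lift of $X$ to $S^{2m+1}\times S^{2n+1}$, the function $|x-y|^2$ of two points has index greater than $k$ at each critical point off the diagonal. This takes the place of Faltings' algebraisation theorem and of all formal geometry. A vanishing theorem is needed only for the statements about decomposable normal bundles.
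\end{abstract}

\section*{Introduction}

By the work of Barth and Larsen (\cite{Ba}, \cite{BL}, \cite{L}), a $d$-dimensional submanifold $X$ of $\PP^n$ satisfies $\pi_j(\PP^n,X)=0$ for $j\leq 2d-n+1$. Thus $\sO_X(1)$ generates $\Pic(X)$ as soon as $2d\geq n+2$. Sommese \cite{S} extended this theory to homogeneous ambient manifolds.

For $P:=\PP^m\times\PP^n$, with $m\geq n\geq2$, B\u adescu and Repetto \cite{BR} found sharp bounds that take into account the position of $X$ relative to the two factors. Our purpose is to give a simpler proof of their result. Let $X\subseteq P$ be a submanifold of dimension $d$, with normal bundle $N$ and projections $p_1\colon X\to\PP^m$ and $p_2\colon X\to\PP^n$. Write $\alpha\colon\Pic(P)\to\Pic(X)$ for the restriction map, and put
\begin{equation}\label{tk}
t:=\max\{\dim p_1(X),\dim p_2(X)\},\qquad k:=2d-m-n-t.
\end{equation}

\begin{main}[B\u adescu--Repetto]
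With this notation:
\begin{enumerate}
\item[\rm i)] For $k\geq1$, the manifold $X$ is simply connected, $H^1(\sO_X)=0$, and $\alpha$ is injective with torsion-free cokernel.
\item[\rm ii)] For $k\geq2$, the map $\alpha$ is bijective.
\item[\rm iii)] For $k=1$, the map $\alpha$ is bijective provided that $N$ is a direct sum of two bundles of positive rank.
\item[\rm iv)] Let $k=0$ and $N\cong E_1\oplus E_2$. If both summands have rank $\geq1$, then $H^1(\sO_X)=0$. If both have rank $\geq2$, then $\alpha$ is injective and the N\'eron--Severi group $\NS(X)$ has rank $2$.
\end{enumerate}
\end{main}

In i) we mean simple connectedness in the classical topology, which implies the algebraic simple connectedness asserted in \cite{BR}. The examples of \cite{BR} show that the bounds in i) and ii) cannot be lowered. For instance, if $Y\subset\PP^4$ is an elliptic scroll of dimension $2$, then $Y\times\PP^2$ has $k=0$ and is irregular. If $Y\subset\PP^5$ is the Segre threefold, then $Y\times\PP^3$ has $k=1$ and Picard number $3$.

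In \cite{BR}, part i) is obtained from the join construction, the theorem of Hironaka--Matsumura, the Grothendieck--Lefschetz conditions and Faltings' algebraisation theorem \cite{Fa}; part ii) requires in addition the vanishing theorem of Le Potier--Sommese. In section 2 we prove both parts at once, using only elementary Morse theory. We lift $X$ to a submanifold $M$ of $S^{2m+1}\times S^{2n+1}$ and estimate the index of $|x-y|^2$ on $M\times M$ by moving $x$ and $y$ with the same velocity. The estimate allows every sphere of dimension $\leq k$ in $M\times M$ to be pushed into the diagonal, so that $M$ is $k$-connected. No Lefschetz, Barth--Larsen or connectedness theorem is assumed.

Section 1 deals with decomposable normal bundles. There we keep the strategy of \cite{B} and \cite{BR}, which combines the Euler and conormal sequences. We apply one vanishing lemma both to the summands of $N$ and to the line bundles in the Euler sequence, and this removes the contraction argument and the case analysis of \cite{BR}. The lemma is proved from the Akizuki--Nakano theorem for semipositive line bundles.

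The method of section 2 has several ancestors. Bounding a Morse index by means of the Levi form is due to Andreotti--Frankel \cite{AF} and Bott \cite{Bo}. The use of directions tangent at both ends of a critical segment is Frankel's \cite{Fr}. Schoen--Wolfson \cite{SW} and Kim--Wolfson \cite{KW} turned it into proofs of Barth--Lefschetz theorems by Morse theory on path spaces (see also \cite{Se}); theirs are the closest arguments known to us. Passing to the square of the cone over $X$ and to its diagonal goes back to Deligne and Fulton--Lazarsfeld \cite[\S9]{FL}. Our contribution is to carry out the index estimate for one explicit function on a compact manifold, with no need for paths, curvature or stratifications. The homotopy bound that results is of the kind furnished by the general theory of \cite{S}, and we claim novelty only for its proof. For related theorems under different hypotheses, see Debarre \cite{D} on simple connectedness and Arrondo--Caravantes \cite{AC} on the Picard group.

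As in \cite{BR}, the ground field is $\CC$ and $X$ is closed, smooth and irreducible. We use GAGA, Serre duality and the Hodge decomposition freely. Projective spaces parametrize lines, and Hermitian products are linear in the first variable.

\section{Submanifolds with decomposable normal bundle}

Put $V_1:=\CC^{m+1}$ and $V_2:=\CC^{n+1}$, and let $\sO_X(a,b)$ be the restriction of $\sO_P(a,b)$ to $X$. The following observation explains the role of $t$ in both sections.

\begin{lemma}\label{ker}
At every point of $X$ one has $\dim\Ker(dp_i)\leq t$ for $i=1,2$.
\end{lemma}

\begin{proof}
Since $(p_1,p_2)$ is an embedding, $dp_2$ is injective on $\Ker(dp_1)$. Moreover $\rank(dp_2)\leq\dim p_2(X)\leq t$. The other case is symmetric.
\end{proof}

We recall the Akizuki--Nakano theorem in the form given by Girbau (\cite{G}; see \cite[Chapter VII, \S4]{De}).

\begin{theorem}[Akizuki--Nakano, Girbau]\label{AN}
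Let $L$ be a Hermitian holomorphic line bundle on a compact K\"ahler manifold $Y$. Suppose that its curvature form is semipositive, with at most $t$ zero eigenvalues at each point. Then $H^j(Y,\Omega_Y^p\otimes L)=0$ for $p+j>\dim Y+t$.
\end{theorem}

The next lemma is a special case of the theorem of Le Potier--Sommese (\cite{LP}, \cite[Corollary 5.20]{ShS}). We include a proof, following Schneider \cite{Sch}.

\begin{lemma}\label{van}
Let $E$ be a vector bundle of rank $e\geq1$ on $X$ which is a quotient of a direct sum of copies of $\sO_X(1,0)$ and $\sO_X(0,1)$. Then $H^q(E^\vee)=0$ for $q\leq d-t-e$.
\end{lemma}

\begin{proof}
The inclusions $\sO_X(-1,0)\subset X\times V_1$ and $\sO_X(0,-1)\subset X\times V_2$ make $E^\vee$ a subbundle of $X\times U$, where $U$ is a direct sum of copies of $V_1$ and $V_2$. Let $Y\subseteq X\times\PP(U)$ be the manifold of lines in $E^\vee$, with projections $\rho\colon Y\to X$ and $\varphi\colon Y\to\PP(U)$. Put $L:=\varphi^*\sO(1)$. Then $\dim Y=d+e-1$ and $\rho_*L=E$.

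A line belonging to $Y$ has a nonzero component in some summand $V_i$ of $U$. Near this point of $Y$, the map $p_i\circ\rho$ is $\varphi$ followed by the linear projection onto that summand. Hence $d\rho$ embeds $\Ker(d\varphi)$ into $\Ker(dp_i)$. By Lemma \ref{ker}, the pull-back of the Fubini--Study metric to $L$ satisfies the hypothesis of Theorem \ref{AN}, so $H^j(Y,\Omega^d_Y\otimes L)=0$ for $j\geq e+t$.

The bundle $\Omega_Y^d\otimes L$ has a filtration with quotients $\rho^*\Omega_X^{d-s}\otimes\Omega^s_{Y/X}\otimes L$. By Bott's formula, $H^l(\PP^{e-1},\Omega^s(1))=0$ unless $l=s=0$. Therefore $H^j(Y,\Omega^d_Y\otimes L)\cong H^j(X,\Omega^d_X\otimes E)$, and this space is dual to $H^{d-j}(E^\vee)$.
\end{proof}

\begin{theorem}\label{split}
Suppose that $N\cong E_1\oplus E_2$, where both summands have rank $\geq r\geq1$.
\begin{enumerate}
\item[\rm i)] If $k+r\geq1$, then $H^1(\sO_X)=0$.
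\item[\rm ii)] If $k+r\geq2$, then $\alpha$ is injective and $\rank\NS(X)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G:=\sO_X(1,0)^{\oplus m+1}\oplus\sO_X(0,1)^{\oplus n+1}$. The conormal and Euler sequences
\[
0\to N^\vee\to\Omega^1_P|_X\to\Omega^1_X\to0,\qquad
0\to\Omega^1_P|_X\to G^\vee\to\sO_X^{\oplus2}\to0
\]
show that $E_1$ and $E_2$ are quotients of $G$. The four bundles $E_1$, $E_2$, $\sO_X(1,0)$, $\sO_X(0,1)$ have rank at most $e:=m+n-d-r$, and $d-t-e=k+r$. Lemma \ref{van} gives $H^q(N^\vee)=H^q(G^\vee)=0$ for $q\leq k+r$. Hence
\[
H^q(\Omega^1_X)\cong H^q(\Omega^1_P|_X)\cong H^{q-1}(\sO_X)^{\oplus2}\qquad\text{for }0\leq q<k+r.
\]
For $q=0$ this says that $H^0(\Omega_X^1)=0$, and i) follows by Hodge symmetry.

In case ii) we may take $q=1$, which gives $\rank\NS(X)\leq h^1(\Omega^1_X)=2$. Since $d>t$, each $p_i$ contracts some curve $\Gamma_i\subseteq X$. The degree of $\sO_X(a,b)$ is a positive multiple of $b$ on $\Gamma_1$, and a positive multiple of $a$ on $\Gamma_2$. So $\Pic(P)\cong\ZZ^2$ injects into $\NS(X)$, and ii) follows.
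\end{proof}

\section{Simple connectedness and the cokernel of $\alpha$}

This section is devoted to the following result. Its proof uses nothing from section 1 except Lemma \ref{ker}.

\begin{theorem}\label{top}
If $k\geq1$, then $\pi_j(P,X)=0$ for $1\leq j\leq k+1$.
\end{theorem}

The \emph{index} of a possibly degenerate critical point is the number of negative eigenvalues of the Hessian. We need a standard fact from Morse theory \cite[\S22]{M}.

\begin{lemma}\label{morse}
Let $f\geq0$ be a smooth function on a compact differentiable manifold $Z$, whose zero set $A$ is a nonempty submanifold. If all critical points outside $A$ have index $>k$, then every map $S^j\to Z$ with $j\leq k$ is homotopic to a map into $A$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $\{f\leq4\varepsilon\}$ lies in a tubular neighbourhood of $A$. Let $\tilde f$ be a Morse function sufficiently $C^2$-close to $f$. Then $|\tilde f-f|<\varepsilon$ and, by compactness, the critical points of $\tilde f$ in $\{f\geq\varepsilon\}$ have index $>k$. Take a regular value $s\in[2\varepsilon,3\varepsilon]$ of $\tilde f$. Up to homotopy, $Z$ arises from $\{\tilde f\leq s\}$ by attaching cells of dimension $>k$. So the given map can be deformed into $\{\tilde f\leq s\}\subseteq\{f\leq4\varepsilon\}$, and from there into $A$.
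\end{proof}

For nonzero vectors $a,b$ of a Hermitian space, let
\[
g(a,b):=\frac{\re\langle a,b\rangle}{|a|\,|b|}
\]
be the cosine of their angle. We compute how it changes when $a$ and $b$ are translated together.

\begin{lemma}\label{cos}
Let $a,b$ be unit vectors and $v$ any vector. Put $\lambda:=g(a,b)$, and $h(z):=g(a+zv,b+zv)$ for small $z\in\CC$. Then:
\begin{enumerate}
\item[\rm i)] $h(z)=\lambda+(1-\lambda)\re\bigl(z\langle v,a+b\rangle\bigr)+O(|z|^2)$.
\item[\rm ii)] If $a\neq b$, $v\neq0$ and $\langle v,a+b\rangle=0$, then $\partial_z\partial_{\bar z}h(0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numerator of $h$ is $\lambda+\re(z\langle v,a+b\rangle)+|z|^2|v|^2$, and its denominator is $1+\re(z\langle v,a+b\rangle)+O(|z|^2)$. This gives i). In case ii), put $\tau:=\langle v,a\rangle=-\langle v,b\rangle$. Then
\begin{align*}
h(z)&=\frac{\lambda+|z|^2|v|^2}{\sqrt{(1+|z|^2|v|^2)^2-4(\re(z\tau))^2}}\\
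&=\lambda+(1-\lambda)|z|^2|v|^2+2\lambda(\re(z\tau))^2+O(|z|^4).
\end{align*}
Therefore
\[
\partial_z\partial_{\bar z}h(0)=(1-\lambda)|v|^2+\lambda|\tau|^2=(1-\lambda)\bigl(|v|^2-|\tau|^2\bigr)+|\tau|^2.
\]
This is positive because $\lambda<1$, $|\tau|\leq|v|$ and $v\neq0$.
\end{proof}

Write the vectors of $V:=V_1\oplus V_2$ as $x=(x_1,x_2)$, and put $V^\circ:=(V_1\setminus0)\times(V_2\setminus0)$. Let $C\subseteq V^\circ$ be the inverse image of $X$, a complex manifold of dimension $d+2$. Set
\[
S:=\{x\in V: |x_1|=|x_2|=1\},\qquad M:=C\cap S,
\]
and define on $V^\circ\times V^\circ$ the function
\[
f(x,y):=2-g(x_1,y_1)-g(x_2,y_2).
\]
On the compact manifold $M\times M$ it equals $\frac12|x-y|^2$, so its zero set there is the diagonal.

\begin{lemma}\label{index}
Every critical point $(x,y)$ of $f|_{M\times M}$ with $x\neq y$ has index $\geq k+1$.
\end{lemma}

\begin{proof}
We have $C\cong M\times\mathbb R_{>0}^2$, and $f$ does not depend on the radial coordinates. So $(x,y)$ is also a critical point of $f|_{C\times C}$, with the same index. We work on $C\times C$. The complex subspace $W:=T_xC\cap T_yC$ of $V$ satisfies
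\[
\dim W\geq 2(d+2)-(m+n+2)=k+t+2.
\]
For $v\in W$ the vector $(v,v)$ is tangent to $C\times C$ at $(x,y)$. Let $Q(v)$ be the value of the Hessian of $f|_{C\times C}$ on this vector, so that $Q$ is a real quadratic form on $W$. Put $\lambda_i:=g(x_i,y_i)$ and $h_i(z):=g(x_i+zv_i,y_i+zv_i)$. Since $df$ vanishes on all complex multiples of $(v,v)$, Lemma \ref{cos}, i) gives
\begin{equation}\label{crit}
(1-\lambda_1)\langle v_1,x_1+y_1\rangle+(1-\lambda_2)\langle v_2,x_2+y_2\rangle=0
\qquad\text{for all }v\in W.
\end{equation}

Let $J$ be multiplication by $\sqrt{-1}$. Choose a holomorphic disc $\gamma$ in $C\times C$ with $\gamma(0)=(x,y)$ and $\gamma'(0)=(v,v)$. Then $Q(v)+Q(Jv)=4\,\partial_z\partial_{\bar z}(f\circ\gamma)(0)$. By the chain rule, the right-hand side is the same for all holomorphic discs in $V^\circ\times V^\circ$ with this centre and this derivative. Computing it on the straight disc $(x+zv,y+zv)$, we get
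\begin{equation}\label{levi}
Q(v)+Q(Jv)=-4\,\partial_z\partial_{\bar z}(h_1+h_2)(0).
\end{equation}

\medskip
\noindent\emph{Claim.} There is a complex subspace $W'\subseteq W$ of dimension $\geq k+1$ such that $Q(v)+Q(Jv)<0$ for all nonzero $v\in W'$.
\medskip

The two factors play symmetric roles here, so assume $x_2\neq y_2$, that is, $\lambda_2<1$.

Suppose first that $x_1\neq y_1$. Take $W':=\{v\in W:\langle v_1,x_1+y_1\rangle=0\}$, which has codimension at most $1$ in $W$. By \eqref{crit}, $\langle v_2,x_2+y_2\rangle$ also vanishes on $W'$. So for $v\in W'$, Lemma \ref{cos}, ii) gives $\partial_z\partial_{\bar z}h_i(0)>0$ if $v_i\neq0$, while $h_i$ is constant if $v_i=0$. Now apply \eqref{levi}.

Suppose next that $x_1=y_1$. Then $h_1\equiv1$, and \eqref{crit} shows that $\langle v_2,x_2+y_2\rangle$ vanishes on all of $W$. So \eqref{levi} is negative whenever $v_2\neq0$, and we take for $W'$ a complement of $W\cap V_1$ in $W$. The differential of $C\to X$ maps $T_xC\cap V_1$ into $\Ker(dp_2)$, with kernel $\CC x_1$. Hence $\dim(W\cap V_1)\leq t+1$ by Lemma \ref{ker}, and $\dim W'\geq k+1$. The claim is proved.

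\medskip
Finally, let $R\subseteq W'$ be the real subspace spanned by the eigenvectors of $Q|_{W'}$ with eigenvalue $\geq0$. The claim forces $R\cap JR=0$, so $\dim_{\mathbb R}R\leq\dim_\CC W'$. Thus $Q|_{W'}$ has at least $\dim_\CC W'\geq k+1$ negative eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $u\colon S^j\to M$ be a map with $0\leq j\leq k$, and let $c\colon S^j\to M$ be constant. By Lemmas \ref{morse} and \ref{index}, the map $(u,c)\colon S^j\to M\times M$ is homotopic to a map $(w,w)$ into the diagonal. Projecting to the two factors gives $u\simeq w\simeq c$. Hence $M$ is $k$-connected.

Adding the inequalities $d\leq m+n$ and $d\leq t+n$ gives $k\leq n$. So $S=S^{2m+1}\times S^{2n+1}$ is $(k+1)$-connected, and therefore $\pi_j(S,M)=0$ for $1\leq j\leq k+1$. Since $S\to P$ is a fibre bundle and $M$ is the inverse image of $X$, we have $\pi_j(P,X)\cong\pi_j(S,M)$.
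\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $k\geq1$. By Theorem \ref{top}, $\pi_1(X)\cong\pi_1(P)$ is trivial, so $H^1(\sO_X)=0$ by the Hodge decomposition. The exponential sequence then embeds $\Pic(X)=\NS(X)$ in $H^2(X,\ZZ)$, and it identifies $\Pic(P)$ with $H^2(P,\ZZ)$.

Theorem \ref{top} and the Hurewicz theorem also give $H_j(P,X;\ZZ)=0$ for $j\leq k+1$. By universal coefficients, $H^2(P,X;\ZZ)=0$, while $H^3(P,X;\ZZ)$ is torsion-free, and is zero if $k\geq2$. The exact sequence
\[
0\to H^2(P,\ZZ)\to H^2(X,\ZZ)\to H^3(P,X;\ZZ)
\]
shows that $\alpha$ is injective and that $\Coker(\alpha)$ embeds in $H^3(P,X;\ZZ)$. This proves i) and ii).

In case iii), the group $\Coker(\alpha)$ is torsion-free by i), and it has rank $0$ by Theorem \ref{split}, ii) with $k=r=1$. Hence it is zero. Part iv) is Theorem \ref{split} with $k=0$ and $r=1,2$.
\end{proof}

\begin{remarks}
i) The same argument proves the Barth--Larsen theorem quoted in the introduction. For $X\subseteq\PP^n$ one has $\dim W\geq2d-n+1$, equation \eqref{crit} has a single term, and the claim holds with $W'=W$.

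ii) Our proof needs $X$ to be smooth and defined over $\CC$, as it is in the Main Theorem. It does not recover the partial extensions to singular varieties and to positive characteristic noted at the end of \cite{BR}.
\end{remarks}

\end{document}
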